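\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\emb}{\operatorname{Emb}}
\newcommand{\inc}{\operatorname{Inc}}
\newcommand{\bin}{\operatorname{Bin}}

\begin{document}

\title[Trees and $C$-relations via Ramsey's theorem]{Ramsey properties of trees and $C$-relations via two applications of Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lee recently used the partite construction to reprove that finite convexly ordered trees and $C$-relations form Ramsey classes.
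The witness there is built from a full tree $d^{<N}$ by many rounds of that construction.
We show that, for explicit $d$ and $N$, the tree $d^{<N}$ is already a witness.
The proof consists of one formula for embedding a tree into $d^{<N}$ and two applications of the classical finite Ramsey theorem.
It uses no induction on trees and no auxiliary Ramsey class.
The same formula shows that full trees are completions of the output of the partite construction, which recovers the partite form of Lee's theorems as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Structural Ramsey theory asks which classes of finite structures satisfy an analogue of Ramsey's theorem \cite{Ram30}.
Write $\emb(\mb A, \mb B)$ for the set of embeddings of $\mb A$ into $\mb B$, and write
$$\mb C \to (\mb B)^{\mb A}_r$$
if each coloring $\chi: \emb(\mb A, \mb C) \to r$ is constant on $\beta \circ \emb(\mb A, \mb B)$ for some $\beta \in \emb(\mb B, \mb C)$.
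Such a $\beta$ is {\em monochromatic}, and $\mb C$ is a {\em Ramsey witness}.
A {\em Ramsey class} is a class containing a witness for any two of its members and any $r \ge 2$.

We consider the class $\mc{CT}$ of finite convexly ordered trees with their meet operation, its expansion $\mc{CT}_F$ by heights and the parent function, and the classes $\mc C^<$ and $\mc C^<_{\bin}$ of finite convexly ordered $C$-relations with arbitrary and binary branching.
All four are known to be Ramsey classes.
Theorems of this kind go back to Leeb (see \cite{GR75}), Deuber \cite{Deu75} and Milliken \cite{Mil79}; for height-preserving embeddings, see Fouch\'e \cite{Fou99}.
Later proofs for trees or their leaves include \cite{BP10, Sol13, Sco15, Sok15}.
The surveys \cite{Bod15, HK26} recorded that no proof by the partite construction was known for binary branching $C$-relations, and Lee \cite{Lee26} recently supplied one for all four classes.
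Here we give a simpler proof of Lee's main results \cite[Theorems 1.1 and 1.2]{Lee26}.

\subsection*{Main results and method}

Let $d^{<N}$ be the tree of words of length less than $N$ over $d$ letters.

\begin{theorem}\label{thm:trees}
    Let $r \ge 2$, and let $\mb A$ and $\mb B$ have $k$ and $n$ vertices, respectively.
    \begin{enumerate}
        \item Suppose that $\mb A, \mb B \in \mc{CT}_F$ have height less than $N$.
        If $d \to (nN)^{kN}_r$, then $d^{<N} \to (\mb B)^{\mb A}_r$ in $\mc{CT}_F$.
        For all sufficiently large $d$, this witness is also obtained by the partite construction followed by a completion.
        \item Suppose that $\mb A, \mb B \in \mc{CT}$.
        If
        $$N \to (n)^k_r \quad \text{and} \quad d \to (nN)^{kN}_{R}, \quad \text{where } R = r^{\binom{N}{k}},$$
        then $d^{<N} \to (\mb B)^{\mb A}_r$ in $\mc{CT}$.
        Hence any number of rounds of the partite construction for $\mc{CT}_F$, starting from $d^{<N}$, also yields a structure whose underlying tree is a witness.
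    \end{enumerate}
\end{theorem}

In the next statement, $T(\mb A)$ is the canonical tree of $\mb A$, $L$ takes the structure on the leaves of a tree, and $\bin$ refines a tree to a binary one.

\begin{theorem}\label{thm:leaves}
    Let $\mb A, \mb B \in \mc C^<$ and $r \ge 2$.
    Let $\mb C_T \in \mc{CT}$ be any tree with $\mb C_T \to (T(\mb B))^{T(\mb A)}_r$, for instance one given by Theorem \ref{thm:trees}(2).
    \begin{enumerate}
        \item $L(\mb C_T) \in \mc C^<$ and $L(\mb C_T) \to (\mb B)^{\mb A}_r$.
        \item If $\mb A, \mb B \in \mc C^<_{\bin}$, then $L(\bin(\mb C_T)) \in \mc C^<_{\bin}$ and $L(\bin(\mb C_T)) \to (\mb B)^{\mb A}_r$.
    \end{enumerate}
\end{theorem}

The method is to describe an embedding $e_{s,u}: \mb A \to d^{<N}$ by two increasing maps.
The map $s: A \to N$ prescribes the lengths of the words, and $u: N \times A \to d$ supplies their letters.
The key point is that the restriction of such an embedding to any meet-closed subset is again of this form (Lemma \ref{lemma:key}).
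We then apply Ramsey's theorem once to $u$ and once to $s$.
No other partition theorem is needed to prove that the four classes are Ramsey.

\subsection*{Relation to earlier work}

Two earlier ideas are close to ours.
Ma\v{s}ulovi\'c \cite[Section 3]{Mas21} derives a Ramsey theorem for rooted forests and parent-preserving embeddings from Ramsey's theorem, by a coalgebraic argument that records each vertex by its path to the root.
The arrow in Theorem \ref{thm:trees}(1) is a variant of that argument, and the identity in Lemma \ref{lemma:key}(2) follows the pattern of the pre-adjunctions of \cite{Mas18}.
The plan of first making the color depend only on levels, and then applying Ramsey's theorem to the levels, comes from work on tree indiscernibles \cite{TT12, KKS14}.
Lee follows this plan too, and we take from \cite[Lemma 5.8]{Lee26} the choice of levels that increase with the convex order.
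The deduction of Theorem \ref{thm:leaves} is a shortened form of \cite[Section 6]{Lee26}.
What we add is Lemma \ref{lemma:key}, which handles all meet-preserving embeddings and all choices of levels at once, and the completion in Proposition \ref{prop:completion}.
No result of \cite{Lee26} is assumed.

\subsection*{Organization of the paper}

Section \ref{sec:pre} fixes notation.
Section \ref{sec:trees} proves both arrows of Theorem \ref{thm:trees}, and Section \ref{sec:partite} proves its assertions about the partite construction.
Section \ref{sec:C-rel}, which is independent of Section \ref{sec:partite}, proves Theorem \ref{thm:leaves}.
Section \ref{sec:discussion} compares the argument with other proofs.

\section{Preliminaries}\label{sec:pre}

We identify a natural number $N$ with $\{0, \ldots, N-1\}$.
Structures are finite and, since the empty cases are trivial, nonempty.

\subsection{Ramsey's theorem}

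For linear orders $X$ and $Y$, let $\inc(X, Y)$ be the set of strictly increasing maps from $X$ to $Y$.
The product $N \times X$ is ordered lexicographically, with the first coordinate taking priority.
If $|X| = k$ and $|Y| = n$, then $M \to (n)^k_r$ says that each $r$-coloring of $\inc(X, M)$ is constant on $v \circ \inc(X, Y)$ for some $v \in \inc(Y, M)$.

\begin{fact}[\cite{Ram30}]
    For all positive integers $k, n, r$, every sufficiently large $M$ satisfies $M \to (n)^k_r$.
\end{fact}

\subsection{Trees}

We follow the notation of \cite{Sok15, Lee26}.

\begin{definition}\
    \begin{enumerate}
        \item A {\em tree} is a structure $\mb A = (A, \sqcap, \lhd, <)$ of the following kind.
        The partial order $\lhd$ has a least element, the {\em root}, and the predecessors of each vertex form a chain.
        The {\em meet} $a \sqcap b$ is the greatest common $\unlhd$-lower bound of $a$ and $b$.
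        The linear order $<$ extends $\lhd$, and each {\em cone} $\{x: a \unlhd x\}$ is a $<$-interval.
        The class of trees is denoted by $\mc{CT}$.
        \item The {\em height} of a vertex $a$ is $h(a) = |\{x: x \lhd a\}|$, and the height of a tree is the largest height of a vertex.
        \item $\mc{CT}_F$ consists of the trees expanded by the predicates $P_i = h^{-1}(i)$, $i \in \omega$, and by the function $F$ that fixes the root and sends every other vertex to its parent.
        \item In the tree $d^{<N}$, the relation $\lhd$ means ``proper initial segment'', $\sqcap$ gives the longest common initial segment, and $<$ is the lexicographic order.
        We also write $d^{<N}$ for its expansion in $\mc{CT}_F$.
    \end{enumerate}
\end{definition}

Since $a \unlhd b$ is equivalent to $a \sqcap b = a$, the embeddings in $\mc{CT}$ are the strictly $<$-increasing maps that preserve meets.
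The embeddings in $\mc{CT}_F$ are those that also preserve heights.

\section{Proof by Ramsey's theorem}\label{sec:trees}

A {\em leveling} of a tree $\mb A$ is a map $s: A \to N$ such that $a \lhd b$ implies $s(a) < s(b)$.
Every member of $\inc(A, N)$ is a leveling, and so is $h$ if $\mb A$ has height less than $N$.

Fix a leveling $s$ and $j < N$.
The set $\{a \in A: j < s(a)\}$ is closed upwards under $\lhd$, so it is the disjoint union of the cones of its $\lhd$-minimal elements.
Call these the {\em $j$-cones}.
They are $<$-intervals, and
\begin{equation}\label{eq:cones}
    a \text{ and } b \text{ lie in a common $j$-cone} \quad \Longleftrightarrow \quad j < s(a \sqcap b).
\end{equation}
For $j < s(a)$, let $K^s_j(a)$ be the $j$-cone containing $a$.

\begin{definition}
    For a leveling $s: A \to N$ and a map $u: N \times A \to d$ that is strictly increasing in its second variable, define $e_{s,u}: A \to d^{<N}$ by
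    $$e_{s,u}(a) = \big\langle\, u(j, \min K^s_j(a)) : j < s(a) \,\big\rangle.$$
\end{definition}

Thus $e_{s,u}(a)$ is a word of length $s(a)$ whose $j$th letter names the $j$-cone of $a$.

\begin{lemma}\label{lemma:key}
    Let $\mb A, \mb B \in \mc{CT}$.
    \begin{enumerate}
        \item Each $e_{s,u}$ is an embedding of $\mb A$ into $d^{<N}$.
        \item For every $\alpha \in \emb(\mb A, \mb B)$ and every leveling $t: B \to N$, there is $\rho \in \inc(N \times A, N \times B)$ such that
        $$e_{t,v} \circ \alpha = e_{t \circ \alpha,\, v \circ \rho} \quad \text{for all } v \in \inc(N \times B, d).$$
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1) By \eqref{eq:cones}, the words $e_{s,u}(a)$ and $e_{s,u}(b)$ agree exactly at the positions $j < s(a \sqcap b)$, and at those positions they also agree with $e_{s,u}(a \sqcap b)$.
    So meets are preserved.
    Now let $a < b$.
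    If $a \lhd b$, then $e_{s,u}(a)$ is a proper initial segment of $e_{s,u}(b)$.
    Otherwise the two words first differ at position $j = s(a \sqcap b)$.
    Since $K^s_j(a)$ and $K^s_j(b)$ are disjoint intervals, $\min K^s_j(a) < \min K^s_j(b)$.
    In both cases $e_{s,u}(a) < e_{s,u}(b)$.

    (2) We may assume that $\alpha$ is an inclusion, and we put $s = t \restriction A$.
    For $j < N$, define $\rho_j: A \to B$ by
    $$\rho_j(\min(K \cap A)) = \min K \quad \text{for each $j$-cone $K$ of $\mb B$ that intersects $A$},$$
    and by $\rho_j(x) = x$ for all other $x \in A$.
    If $x < y$ in $A$, then $\rho_j(x) \le x < \rho_j(y)$.
    Indeed, the last inequality needs checking only when $y = \min(K \cap A)$; in that case $x \notin K$, so $x$ precedes the whole interval $K$.
    Hence $\rho(j, x) = (j, \rho_j(x))$ defines a member of $\inc(N \times A, N \times B)$.

    Meets in $\mb A$ and $\mb B$ agree, so \eqref{eq:cones} gives $K^s_j(a) = K^t_j(a) \cap A$ for $a \in A$ and $j < s(a)$.
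    Therefore $\rho(j, \min K^s_j(a)) = (j, \min K^t_j(a))$, and applying $v$ gives the identity letter by letter.
\end{proof}

\begin{proof}[Proof of the arrows in Theorem \ref{thm:trees}]
    Let $\chi: \emb(\mb A, d^{<N}) \to r$, with embeddings taken in the class under consideration.

    (1) The maps $e_{h,u}$ preserve heights, so they are embeddings in $\mc{CT}_F$.
    Color each $u \in \inc(N \times A, d)$ by $\chi(e_{h,u})$, and let $v \in \inc(N \times B, d)$ be monochromatic.
    Every $\alpha \in \emb(\mb A, \mb B)$ satisfies $h \circ \alpha = h$, so $e_{h,v} \circ \alpha$ has the form $e_{h, v \circ \rho}$ by Lemma \ref{lemma:key}(2).
    Thus $e_{h,v}$ is monochromatic.

    (2) Color each $u \in \inc(N \times A, d)$ by the function $s \mapsto \chi(e_{s,u})$ from $\inc(A, N)$ to $r$.
    There are $R$ possible functions.
    By the choice of $d$, there are $v \in \inc(N \times B, d)$ and $c: \inc(A, N) \to r$ such that
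    $$\chi(e_{s, v \circ \rho}) = c(s) \quad \text{for all } s \in \inc(A, N) \text{ and } \rho \in \inc(N \times A, N \times B).$$
    By the choice of $N$, there is $t \in \inc(B, N)$ such that $c$ is constant on $t \circ \inc(A, B)$.
    For every $\alpha \in \emb(\mb A, \mb B)$, Lemma \ref{lemma:key}(2) now gives
    $$\chi(e_{t,v} \circ \alpha) = \chi(e_{t \circ \alpha,\, v \circ \rho}) = c(t \circ \alpha),$$
    which does not depend on $\alpha$.
    Thus $e_{t,v}$ is monochromatic.
\end{proof}

\section{Witnesses from the partite construction}\label{sec:partite}

In \cite[Corollary 5.5]{Lee26}, obtaining a witness from the partite construction means running the construction and then completing its output to a member of $\mc{CT}_F$.
We show that our witnesses arise in this way too.

We recall the terminology of \cite{HN19, HK26}.
In a {\em set-valued structure}, the values of functions are sets, possibly empty, and substructures must contain these values.
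Call a tuple {\em linked} if it has length one, belongs to a relation, or has a nonempty value under a function.
A structure is {\em irreducible} if it has no two proper substructures such that every linked tuple lies in one of them.
In particular, linearly ordered structures are irreducible, and so is the substructure generated by a linked tuple.
A {\em homomorphism-embedding} is a map that restricts to an embedding on each irreducible substructure.
By the previous observation, such a map preserves all relations and all nonempty function values, so it is a homomorphism.
Its target is called a {\em completion} of its source.

\begin{fact}[{\cite{HN19}; \cite[Theorem 6.5 and Appendix A]{HK26}}]\label{fact:partite}
    Given finite linearly ordered structures $\mb A, \mb B$ and $r \ge 2$, the partite construction, whether iterated or not, produces a finite set-valued structure $\mb W$ with $\mb W \to (\mb B)^{\mb A}_r$ such that
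    \begin{enumerate}
        \item there is a homomorphism-embedding $\pi$ from $\mb W$ to a finite linearly ordered set-valued structure $\mb C_0$, and
        \item every irreducible substructure of $\mb W$ embeds into $\mb B$.
    \end{enumerate}
\end{fact}

\begin{proposition}\label{prop:completion}
    Let $\mb B \in \mc{CT}_F$ have height less than $N$, and let $\mb W$ satisfy conditions (1) and (2) of Fact \ref{fact:partite}.
    Then $d^{<N}$ is a completion of $\mb W$ for every $d \ge |C_0|$.
\end{proposition}

\begin{proof}
    Identify $(C_0, <)$ with a subset of $d$.
    By condition (2), each irreducible substructure of $\mb W$ is a member of $\mc{CT}_F$ of height less than $N$.
    In particular, each $x \in W$ generates a chain $x_0 \lhd \cdots \lhd x_m = x$ with $m < N$.
    Put
    $$f(x) = \langle \pi(x_1), \ldots, \pi(x_m) \rangle.$$
    In any irreducible substructure $\mb E$ containing $x$, this chain is the path from the root to $x$, so $\min K^h_j(x) = x_{j+1}$ for $j < m$.
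    Also, $\pi$ is strictly increasing on $E$.
    Hence $f \restriction E = e_{h,u}$ with $u(j, y) = \pi(y)$, and this is a height-preserving embedding by Lemma \ref{lemma:key}(1).
\end{proof}

This proposition contains the local finiteness theorem \cite[Theorem 5.2]{Lee26}, with a completion that depends only on $\mb B$ and $|C_0|$.

\begin{proof}[Proof of the remaining assertions of Theorem \ref{thm:trees}]
    (1) For all large $d$, Proposition \ref{prop:completion} gives a homomorphism-embedding $f$ from the output $\mb W$ of the partite construction to $d^{<N}$.
    Since $\mb A$ and $\mb B$ are irreducible, composition with $f$ takes their embeddings into $\mb W$ to embeddings into $d^{<N}$.
    So we can pull a coloring back to $\mb W$ and push a monochromatic embedding forward, and $d^{<N}$ inherits the arrow from $\mb W$.

    (2) Each round replaces the current tree $\mb D$ by a tree $\mb D'$ with $\mb D' \to (\mb D)^{\mb E}_r$ for some $\mb E$, so $\mb D$ embeds into $\mb D'$.
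    The final tree therefore contains the witness $d^{<N}$, and a tree containing a witness is a witness.
\end{proof}

\begin{remark}
    The particular iteration in \cite[Theorem 5.10]{Lee26} starts from a narrower tree $\mb D_0 = d_0^{<N}$, where $d_0 \ge 1$ only bounds the branching of $\mb A$ and $\mb B$.
    We do not need it, but for completeness we give Lee's argument for it in our notation.
    For $s \in \inc(A, N)$, form $\mb A_s \in \mc{CT}_F$ by subdividing the edges of $\mb A$ and adding a path below its root, so that each $a \in A$ has height $s(a)$.
    A tree embedding $\gamma$ of $\mb A$ with $h \circ \gamma = s$ extends to $\mb A_s$, by sending each predecessor of $a$ to the predecessor of $\gamma(a)$ of the same height.
    List $\inc(A, N)$ as $s_0, \ldots, s_{m-1}$, and take any $\mb D_{i+1} \to (\mb D_i)^{\mb A_{s_i}}_r$ in $\mc{CT}_F$.
    Given an $r$-coloring $\chi$ of the tree embeddings $\mb A \to \mb D_m$, use these arrows for $i = m-1, \ldots, 0$.
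    This gives an embedding $\delta: \mb D_0 \to \mb D_m$ and $c: \inc(A, N) \to r$ with $\chi(\delta \circ \gamma) = c(h \circ \gamma)$ whenever $h \circ \gamma \in \inc(A, N)$.
    Choose $t$ for $c$ as in Section \ref{sec:trees}.
    The subdivision $\mb B_t$ has height less than $N$ and branching at most $d_0$, so there is an embedding $\beta: \mb B \to \mb D_0$ with $h \circ \beta = t$.
    Then $\delta \circ \beta$ is monochromatic.
\end{remark}

\section{Ramsey witnesses for convexly ordered $C$-relations}\label{sec:C-rel}

A {\em $C$-relation} is a ternary relation $C$, symmetric in its last two arguments, that satisfies
\begin{gather*}
    C(a,b,c) \Rightarrow \neg C(b,a,c), \qquad a \ne b \Rightarrow C(a,b,b),\\
    C(a,b,c) \Rightarrow C(a,x,c) \vee C(x,b,c).
\end{gather*}
On triples with a repeated entry, $C(a,b,c)$ holds exactly when $a \ne b = c$.
For distinct $a, b, c$, at most one of $C(a,b,c)$, $C(b,a,c)$, $C(c,a,b)$ holds, and the relation is {\em binary branching} if one of them always does.
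A linear order is {\em convex} if $C(a,b,c)$ implies that $a$ is not between $b$ and $c$.
These notions define the classes $\mc C^<$ and $\mc C^<_{\bin}$.

The leaves of a tree $\mb T$ form a structure $L(\mb T) \in \mc C^<$, with the inherited order and
\begin{equation}\label{eq:C}
    C(a,b,c) \quad \Longleftrightarrow \quad a \sqcap b \lhd b \sqcap c \quad \Longleftrightarrow \quad \neg(b \sqcap c \unlhd a).
\end{equation}
It is binary branching if every vertex of $\mb T$ has at most two children.
The converse passage is the standard representation theorem.

\begin{fact}[{\cite{AN98}; \cite[Proposition 2.4]{DM24}}]
    Every finite $C$-relation is given by \eqref{eq:C} on the leaves of a finite rooted tree, unique up to isomorphism, in which each vertex is the meet of two possibly equal leaves.
\end{fact}

For $\mb A \in \mc C^<$, convexity makes the leaves above each vertex an interval.
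This orders the children of each vertex and yields $T(\mb A) \in \mc{CT}$ with $L(T(\mb A)) = \mb A$.

We will use the following property of trees.
If $x, y$ are $\unlhd$-incomparable, $x \unlhd x'$ and $y \unlhd y'$, then
\begin{equation}\label{eq:up}
    x' \sqcap y' = x \sqcap y, \qquad \text{and} \qquad x' < y' \Longleftrightarrow x < y.
\end{equation}

\begin{lemma}\label{lemma:extend}
    For $\mb A, \mb B \in \mc C^<$, every $\alpha \in \emb(\mb A, \mb B)$ extends to an embedding $T(\alpha): T(\mb A) \to T(\mb B)$.
\end{lemma}

\begin{proof}
    For leaves $a, b, a', b'$, \eqref{eq:C} shows that $a \sqcap b \unlhd a' \sqcap b'$ if and only if both $C(a',a,b)$ and $C(b',a,b)$ fail.
    So $T(\alpha)(a \sqcap b) = \alpha(a) \sqcap \alpha(b)$ is a well-defined extension of $\alpha$ that preserves and reflects $\unlhd$.
    It therefore preserves $\sqcap$ and $<$ on comparable pairs.
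    For an incomparable pair, choose a leaf above each of the two vertices and apply \eqref{eq:up} in both trees.
\end{proof}

\begin{definition}
    The tree $\bin(\mb T)$ is obtained from $\mb T$ as follows.
    As long as some vertex $x$ has at least three children, insert a new child of $x$, immediately after $x$ in the order $<$, and make it the parent of the first two former children of $x$.
\end{definition}

Each step lowers the number of children of $x$ and creates a vertex with two children, so the process ends in a tree with $L(\bin(\mb T)) \in \mc C^<_{\bin}$.
The leaves, and both orders on the old vertices, are unchanged.

\begin{proof}[Proof of Theorem \ref{thm:leaves}]
    (1) Choose a leaf $\lambda(x) \unrhd x$ for each $x \in C_T$.
    For $\gamma \in \emb(T(\mb A), \mb C_T)$, put $\gamma^* = (\lambda \circ \gamma) \restriction A$.
    By \eqref{eq:up}, $\gamma^*$ is strictly increasing and $\gamma^*(a) \sqcap \gamma^*(b) = \gamma(a \sqcap b)$ for distinct $a, b \in A$.
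    So $\gamma^* \in \emb(\mb A, L(\mb C_T))$ by the first equivalence in \eqref{eq:C}.
    The same applies with $\mb B$ in place of $\mb A$.

    Given $\chi: \emb(\mb A, L(\mb C_T)) \to r$, let $\beta \in \emb(T(\mb B), \mb C_T)$ be monochromatic for the coloring $\gamma \mapsto \chi(\gamma^*)$.
    Since $\beta^* \circ \alpha = (\beta \circ T(\alpha))^*$ for all $\alpha \in \emb(\mb A, \mb B)$, the embedding $\beta^*$ is monochromatic for $\chi$.

    (2) By \eqref{eq:C}, $C(a,b,c)$ says that some cone contains $b$ and $c$ but not $a$.
    So each instance of $C$ in $L(\mb C_T)$ persists in $L(\bin(\mb C_T))$.
    Any three distinct points of a binary branching substructure of $L(\mb C_T)$ already satisfy one of the three mutually exclusive instances of $C$, so they acquire no new one.
    Hence every embedding of $\mb A$ or $\mb B$ into $L(\mb C_T)$ is also an embedding into $L(\bin(\mb C_T))$.
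    It remains to restrict a given coloring to $\emb(\mb A, L(\mb C_T))$ and apply (1).
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with other proofs}

Lee's proof for $\mc{CT}$ passes through four expanded classes and calls the iterated partite construction $\binom{N}{k}$ times.
One could replace each call by the argument of \cite{Mas21}.
This would still leave the passage to subdivided trees, whose sizes vary with the choice of levels, and the tower of $\binom{N}{k}$ witnesses.
Lemma \ref{lemma:key} removes both, because the domain $N \times A$ of $u$ does not depend on $s$.

Among the other proofs, that of Bodirsky and Piguet \cite{BP10} for binary trees uses nested inductions on the two trees, with a further iteration inside the inductive step.
Solecki \cite{Sol13} goes through an abstract Ramsey theorem, and Scow \cite{Sco15} goes through tree indiscernibles and compactness.
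Section \ref{sec:trees} needs none of these, and it specifies the witness by two classical Ramsey numbers.

\subsection{Scope of the method}

Lemma \ref{lemma:key} allows arbitrary levelings.
So the proof of the arrow in Theorem \ref{thm:trees}(1) also covers trees with prescribed levelings and level-preserving embeddings, the class $\mc{CT}_s$ of \cite{Lee26}: replace $h$ by the given levelings.
On the other hand, the first application of Ramsey's theorem requires a large alphabet.
We therefore make no claim about \cite[Question 7.6]{Lee26}, which concerns trees with a fixed set of branch labels.

\end{document}
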